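\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}
\usepackage[utf8]{inputenc}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hyp}{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Sd}{\mathbb S^{d-1}}
\newcommand{\E}{\mathbb E}
\newcommand{\n}{\nabla}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\trel}{t_{\mathrm{rel}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\title{Piecewise deterministic sampling through entropic barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
The bouncy particle sampler is run with a random refreshment rate that gives the same weight to all time scales. For every real-analytic potential on the torus with more than one local minimum, in any dimension, its relaxation time at low temperature is shown to be the inverse of the Cheeger constant of the Gibbs law, up to logarithmic factors. No sampler that moves at unit speed can do better, whatever the combination of energy and entropic barriers. The upper bound is uniform over any subanalytic family of potentials. With a constant refreshment rate it can fail by a polynomial factor, however that rate is tuned.
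\end{abstract}

\section{Introduction and main results}

\subsection{Energy and entropic barriers}

Let $U$ be a potential on the torus $\T^d=(\R/\mathbb Z)^d$ and let $\mu\propto e^{-U(x)}dx$ be its Gibbs law. The temperature is included in $U$, so that the low temperature regime is $U=U_0/\varepsilon$ with $\varepsilon\to0$. A process that samples $\mu$ by local moves meets two kinds of obstacles (see \cite{Lelievre}). It may have to climb to a region where $U$ is large, which is an energy barrier. It may also have to find, and then follow, a narrow path along which $U$ hardly varies, which is an entropic barrier.

In \cite{Monmarche}, Monmarch\'e studied a velocity jump process, also found by Peters and de With \cite{PdW} and now known as the bouncy particle sampler \cite{BVD}. He proved that in dimension one it overcomes energy barriers on the same exponential time scale as the Fokker--Planck diffusion. His paper closes with two questions on entropic barriers. Does a piecewise straight trajectory get through a narrow path sooner than a Brownian one? And is some amount of inertia best when both kinds of barriers are present? We answer these questions for real-analytic potentials in any fixed dimension.

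Both kinds of barriers are measured by the Cheeger constant $h$ of $\mu$. This is the smallest ratio of weighted perimeter to mass among sets of mass at most $1/2$. Equivalently, it is the largest constant such that, for all smooth $u$,
\begin{equation}\label{EqCheeger}
h\,\inf_{a\in\R}\int|u-a|\,d\mu\ \leq\ \int|\n u|\,d\mu .
\end{equation}
For a Markov semi-group $(P_t)_{t\geq0}$ with invariant law $\nu$, the relaxation time $\trel$ is the infimum of the times $t$ at which $P_t$ has norm at most $1/2$ on the centred functions of $L^2(\nu)$. Thus
\begin{equation}\label{EqTrel}
\langle F,F-P_tF\rangle\ \geq\ \tfrac12\Var_\nu(F)\qquad\text{for all }t>\trel\text{ and }F\in L^2(\nu).
\end{equation}
The following is the classical conductance bound (compare \cite{CLP}).

\begin{prop}\label{PropLower}
If a stationary Markov process has a component $X_t\in\T^d$ with law $\mu$ and $1$-Lipschitz trajectories, then $\trel\geq 1/(2h)$.
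\end{prop}
\begin{proof}
For $t>\trel$ and a Borel set $B$, \eqref{EqTrel} gives
\[\E|\one_B(X_t)-\one_B(X_0)|\ \geq\ \mu(B)\mu(B^c)\ \geq\ \tfrac12\min(\mu(B),\mu(B^c)).\]
Integrating over the level sets of $u$, we get $\frac12\inf_a\int|u-a|d\mu\leq\E|u(X_t)-u(X_0)|\leq t\int|\n u|d\mu$.
\end{proof}

Earlier results on the velocity jump process fall into two groups. For Morse potentials, whose barriers are energetic, the exponentially small eigenvalues are studied in \cite{GN} and computed in dimension one in \cite{LMN}; see \cite{DGM} for annealing. For general potentials, hypocoercivity \cite{ADNR,LW} compares the process with the diffusion generated by $\Delta_\mu=\Delta-\n U\cdot\n$, whose spectral gap we denote by $\lambda$. In fixed dimension, it gives a relaxation time of order $\lambda^{-1/2}$ for convex potentials on $\R^d$, which is optimal \cite{EL}. It gives $\sqrt K/\lambda$ when only $\|\n^2U\|_\infty\leq K$ is known. See \cite{BKR} for anisotropic Gaussian laws and \cite{LL,MW} for recent work on entropy decay and query complexity. The bound $\sqrt K/\lambda$ is the one that applies to a curved valley, and it shows no gain over the diffusion.

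On a graph, Chen, Lov\'asz and Pak \cite{CLP} proved that some lifted chain reaches the conductance bound up to logarithmic factors, but that chain is built from the solution of a global flow problem. To our knowledge, no sampler using only local information was known to reach the bound of Proposition \ref{PropLower} for a general class of non-convex potentials.

\subsection{The process}

Let $dy$ be the uniform law on $\Sd$ and let $y^*$ be the reflection of $y$ in the hyperplane orthogonal to $\n U(x)$. Without refreshment, the velocity jump process has generator
\[L^0F(x,y)=y\cdot\n_xF(x,y)+\left(y\cdot\n U(x)\right)_+\left(F(x,y^*)-F(x,y)\right),\]
and it preserves $\mu\otimes dy$. In \cite{Monmarche} the velocity is moreover resampled at a constant rate $r$, so that $1/r$ is the amount of inertia.

We make a single change: the rate is resampled together with the velocity. Fix $K\geq\max(4,\|\n^2U\|_\infty)$. Let $r_*$ be the smallest power of $2$ with $r_*\geq\sqrt K$, let $\cR=\{1,2,4,\dots,r_*\}$ and $n=|\cR|$. The \emph{scale-free process} lives on $\T^d\times\Sd\times\cR$ and has generator
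\begin{equation}\label{EqGene}
LF=L^0F+r\,(\Pi F-F),\qquad \Pi F(x)=\frac{\sum_{r'\in\cR}r'\int F(x,y',r')\,dy'}{\sum_{r'\in\cR}r'} .
\end{equation}
Its invariant law is $\nu=\mu\otimes dy\otimes\mathrm{Unif}(\cR)$, so it spends the same fraction of time at each rate. The only parameter is $K$. Random trajectory lengths are common in Hamiltonian Monte Carlo \cite{Neal}, and flights with power-law durations are known in physics as L\'evy walks \cite{ZDK}.

\subsection{Main results}

\begin{hyp}\label{HypTame}
$\cU$ is a family of $C^2$ potentials on $\T^d$ whose graphs over $[0,1]^d$ are fibres of a single globally subanalytic subset of $\R^q\times\R^{d+1}$.
\end{hyp}

Globally subanalytic sets are those obtained, by Boolean operations and projections, from inequalities between polynomials and between analytic functions restricted to compact cubes \cite{vdDM}. The assumption holds for $\{U_0/\varepsilon,\ \varepsilon>0\}$ whenever $U_0$ is real-analytic, with no condition on its critical points. It holds for the family of all trigonometric polynomials of degree at most $D$, with arbitrary coefficients. It also holds for $C^2$ semi-algebraic potentials of bounded complexity, which can describe rooms and corridors of any sizes.

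\begin{thm}\label{ThmMain}
Under Assumption \ref{HypTame}, there exist $p$, depending only on $d$, and $C$, depending only on $\cU$, such that for all $U\in\cU$, all $K\geq\max(4,\|\n^2U\|_\infty)$, all centred $F\in L^2(\nu)$ and all $t\geq0$, the scale-free process satisfies
\[\|P_tF\|_{L^2(\nu)}\leq 5\,e^{-t/T}\,\|F\|_{L^2(\nu)},\qquad T=C(\ln K)^p\left(1+\frac1h\right).\]
\end{thm}

\begin{cor}\label{CorAnalytic}
Let $U_0$ be real-analytic on $\T^d$, with at least two points of local minimum (not necessarily isolated). Take $U=U_0/\varepsilon$ and $K=\max(4,\|\n^2U\|_\infty)$. Then, for $\varepsilon$ small enough,
\[\frac1{2h}\ \leq\ \trel\ \leq\ \frac{C|\ln\varepsilon|^{p+1}}{h}.\]
\end{cor}

By Proposition \ref{PropLower}, the scale-free process is thus optimal, up to logarithms, among all samplers with unit speed. This includes those designed with full knowledge of the landscape.

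\medskip

\textbf{Remarks:}
\begin{itemize}
\item To compare with the diffusion we count moves. At equilibrium there are at most $\int|\n U|d\mu\leq(\int\Delta U d\mu)^{1/2}\leq\sqrt{dK}$ bounces and $4\sqrt K$ refreshments per unit of time. When $h\leq1$, relaxation therefore takes at most $\sqrt K/h$ jumps, up to logarithms. The relaxation time of the diffusion amounts to $K/\lambda$ steps of the usual size $1/K$, and the inequalities of Buser and Cheeger (see \cite{Ledoux}) read
\[c\,\frac{\sqrt K}h\ \leq\ \frac K\lambda\ \leq\ 4\Big(\frac{\sqrt K}{h}\Big)^2 .\]
In this sense broken lines never lose more than a logarithmic factor, and they can gain a square root.

\item For instance take $U_0(x)=1-\cos\left(2\pi(x_2-\varphi(x_1))\right)+W(x_1)$, with $\varphi$ analytic and periodic. A fixed shear turns $\mu$ into a product, so the orders of $h$ and $\lambda$ come from one-dimensional formulas. If $W=0$, the barrier is a curved flat valley and $h\asymp\lambda\asymp1$: this gives $\varepsilon^{-1/2}$ jumps against $\varepsilon^{-1}$ steps. If $W=1-\sin^{2j}(2\pi x_1)$, it gives $e^{1/\varepsilon}$ jumps against $\varepsilon^{\frac1{2j}-\frac12}e^{1/\varepsilon}$ steps. There is no gain at a non-degenerate saddle ($j=1$), and the gain grows as the pass gets longer.

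\item The constant $C$ is not explicit, and we do not track the dependence on the dimension. Some bound on the complexity of $U$ is necessary, as shown at the end of the paper.
\end{itemize}

Our second result is that a single amount of inertia is not enough.

\begin{thm}\label{ThmConstant}
There exist $c>0$ and a family $(U_\beta)_{0<\beta\leq\beta_0}$ on $\T^3$ satisfying Assumption \ref{HypTame}, with $\|\n^2U_\beta\|_\infty\leq\beta^{-13}$ and $h\geq c$, such that for every constant refreshment rate $r\geq0$ the velocity jump process has $\trel\geq c\beta^{-1/4}$.
\end{thm}

On this family the scale-free process relaxes in a time $O(|\ln\beta|^p)$.

\medskip

We end with a word on the method. In a narrow path, bounces nearly preserve the component of the velocity along the path. To use this without knowing the landscape we rely on Lipschitz stratifications, which provide, at every scale, vector fields almost tangent to the level sets of $U$. We then prove two estimates. First, a function that is almost invariant under the flows of these fields is close to a function with few values. Second, a function that is almost invariant under the sampler is almost invariant under the flows. The second estimate uses the first, and together they close a bootstrap. The conclusion comes from the fact that, for functions with few values, Cheeger's inequality loses no square.

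\subsection*{Outline of the paper}

Section \ref{SecReduction} deduces Theorem \ref{ThmMain} and Corollary \ref{CorAnalytic} from a capacity estimate. The vector fields are constructed in Section \ref{SecSym}, and the capacity estimate is proven in Section \ref{SecCap}. Section \ref{SecConstant} contains the proof of Theorem \ref{ThmConstant}.

\section{From capacities to the relaxation time}\label{SecReduction}

In Sections \ref{SecReduction} to \ref{SecCap}, the constants $C,c>0$ depend only on $\cU$, and $a\lesssim b$ means $a\leq C(\ln K)^pb$ for some $p$ that depends only on $d$. In particular $n\lesssim1$.

Since the jump rates are bounded, $L^0$ and $L$ are bounded perturbations of the free transport. The adjoint of $L^0$ in $L^2(\mu\otimes dy)$ is
\[(L^0)^*F=-y\cdot\n_xF+(y\cdot\n U)_-\left(F(x,y^*)-F(x,y)\right),\]
which is $L^0$ conjugated by $y\mapsto-y$. From now on $(X_t,Y_t)$ denotes the process \emph{without refreshment}, at equilibrium. Let $T_r$ be an independent exponential time of rate $r$. For a function $f$ on $\T^d$, set
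\[D_f(t)=\E|f(X_t)-f(X_0)|^2,\qquad\cE(f)=\sum_{r\in\cR}r\,\E D_f(T_r),\qquad\widetilde\cE(f)=\cE(f)+\frac1{r_*}\|\n f\|^2_{L^2(\mu)}.\]
The core of the paper is the following estimate.

\begin{thm}\label{ThmCap}
If $f:\T^d\to[0,1]$ is Lipschitz and $\mu(f=0)\geq1/2$, then
\[\mu(f=1)\lesssim(1+1/h)\,\widetilde\cE(f).\]
\end{thm}

The form $\cE$ will be used in its proof only through the next lemma.

\begin{lem}\label{LemIncr}
For $f$ Lipschitz and $0<t\leq1$, $D_f(t)\leq Ct\,\widetilde\cE(f)$.
\end{lem}
\begin{proof}
For $t\leq1/r_*$, use $D_f(t)\leq t^2\|\n f\|^2$. Otherwise choose $r\in\cR$ with $1/(2r)<t\leq1/r$. By stationarity, $D_f(t)\leq2D_f(s)+2D_f(s+t)$ for all $s\geq0$. Averaging over $s\in[0,1/r]$ gives $D_f(t)\leq C\E D_f(T_r)\leq C\cE(f)/r$.
\end{proof}

The gradient term in $\widetilde\cE$ is removed by the auxiliary function of Dolbeault, Mouhot and Schmeiser \cite{DMS}, used as in \cite{ADNR}.

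\begin{lem}\label{LemReg}
For every smooth $f$ there is a Lipschitz $\bar f$ with $r_*\|f-\bar f\|^2+\widetilde\cE(\bar f)\leq C\cE(f)$.
\end{lem}
\begin{proof}
Let $\bar f=r_*^2(r_*^2-\Delta_\mu)^{-1}f$, which belongs to $C^2\cap H^3$. Since $\Delta_\mu\bar f=r_*^2(\bar f-f)$,
\[\Theta:=r_*^2\|f-\bar f\|^2+\|\n\bar f\|^2=\int\n\bar f\cdot\n f\,d\mu .\]
Bochner's formula gives $\|\n^2\bar f\|^2\leq\|\Delta_\mu\bar f\|^2+K\|\n\bar f\|^2\leq r_*^2\Theta$. Hence $\n U\cdot\n\bar f=\Delta\bar f-\Delta_\mu\bar f$ has norm at most $Cr_*\sqrt\Theta$. The function $a=y\cdot\n\bar f$ satisfies $|(L^0)^*a|\leq|\n^2\bar f|+2|\n U\cdot\n\bar f|$, so that $\|(L^0)^*a\|+r_*\|a\|\leq Cr_*\sqrt\Theta$.

Let $F=r_*(r_*-L^0)^{-1}f$. Then $L^0F=r_*(F-f)$, and $\|F-f\|^2\leq\E D_f(T_{r_*})\leq\cE(f)/r_*$ by Jensen's inequality. Therefore
\[\frac\Theta d=\langle a,L^0f\rangle=\langle(L^0)^*a,f-F\rangle+r_*\langle a,F-f\rangle\leq C\sqrt{r_*\Theta\,\cE(f)},\]
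that is, $\Theta\leq Cr_*\cE(f)$. Finally $\cE(\bar f)\leq2\cE(f)+16r_*\|f-\bar f\|^2$.
\end{proof}

\begin{lem}\label{LemPoincare}
For all $f\in L^2(\mu)$, $\Var_\mu(f)\lesssim(1+1/h)\,\cE(f)$.
\end{lem}
\begin{proof}
By density and Lemma \ref{LemReg}, it is enough to prove this with $\widetilde\cE$ in place of $\cE$, for $f$ real and Lipschitz with median $0$. We use Maz'ya's truncation \cite{Mazya}. For $k\in\mathbb Z$ let $f_k=\min((f-2^k)_+,2^k)$, so that $\sum_k\widetilde\cE(f_k)\leq\widetilde\cE(f)$. Theorem \ref{ThmCap}, applied to $2^{-k}f_k$, yields
\[\int f_+^2\,d\mu\leq\sum_k4^{k+2}\mu(f\geq2^{k+1})\lesssim(1+1/h)\sum_k\widetilde\cE(f_k).\]
The negative part is treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
We use Wei's theorem \cite{Wei}: if $L$ generates a contraction semi-group on a Hilbert space and $\|(i\omega-L)F\|\geq\Psi\|F\|$ for all $\omega\in\R$ and all $F$ in the domain, then $\|P_t\|\leq e^{\pi/2-\Psi t}$. We apply it on the centred functions of $L^2(\nu)$.

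Let $F$ be centred with $\|F\|=1$, let $G=(i\omega-L)F$ and $f=\Pi F$. We look for a lower bound on $\|G\|$, and may assume $\|G\|\leq1/4$. Since $L^0$ is dissipative and $r\geq1$,
\[\|F-f\|^2\leq\int r|F-\Pi F|^2d\nu\leq\mathrm{Re}\,\langle F,G\rangle\leq\tfrac14 .\]
So $\|f\|\leq3/2$ and $\Var_\mu(f)\geq1/4$.

Write $F_r=F(\cdot,\cdot,r)$, and similarly $G_r$. Then $F_r=(r+i\omega-L^0)^{-1}(rf+G_r)$, and $r(r+i\omega-L^0)^{-1}=\E[e^{-i\omega T_r}e^{T_rL^0}]$ is a contraction. By the definition of $\Pi$, $\sum_rr\langle f,F_r\rangle=\sum_rr\|f\|^2$. The correlation $\theta(t)=\langle f,e^{tL^0}f\rangle/\|f\|^2$ is real, by the symmetry $y\mapsto-y$, and lies in $[-1,1]$. Taking real parts,
\begin{equation}\label{EqRes}
\|f\|^2\sum_{r\in\cR}r\,\E\left[1-\cos(\omega T_r)\theta(T_r)\right]\leq\|f\|\sum_{r\in\cR}\|G_r\|\leq\tfrac32n\|G\| .
\end{equation}
For any angle $\alpha$ and any $\theta\in[-1,1]$,
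\[1-\theta\leq2(1-\theta\cos\alpha)+2\,\one_{\cos\alpha<0},\qquad\sin^2\alpha\leq2(1-\theta\cos\alpha).\]
Moreover, with $s=|\omega|/r$,
\[\mathbb P\left(\cos(\omega T_r)<0\right)\leq e^{-\pi/(2s)}\leq\min(1,s^2)\leq\frac52\cdot\frac{2s^2}{1+4s^2}=\frac52\,\E\sin^2(\omega T_r).\]
Thus $\E[1-\theta(T_r)]\leq12\,\E[1-\cos(\omega T_r)\theta(T_r)]$. As $D_f=2\|f\|^2(1-\theta)$, \eqref{EqRes} gives $\cE(f)\leq36n\|G\|$. By Lemma \ref{LemPoincare}, $1\lesssim(1+1/h)\|G\|$, which concludes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorAnalytic}]
It remains to check that $h\leq C|\ln\varepsilon|$. Take two disjoint balls of fixed radius $s_0$, on each of which $U_0$ is minimal at the centre. One of them, $B(x_0,s_0)$, has mass at most $1/2$. Then $M(s)=\mu(B(x_0,s))$ satisfies $M'\geq hM$ on $(0,s_0)$. On the other hand $M(s_0)\leq C\varepsilon^{-d}M(\varepsilon)$, since $U\geq U(x_0)$ on $B(x_0,s_0)$ and $U\leq U(x_0)+C$ on $B(x_0,\varepsilon)$.
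\end{proof}

\section{Approximate symmetries of the potential}\label{SecSym}

We use three facts on globally subanalytic families of sets. The number of connected components is uniformly bounded \cite{vdDM}. If the sets have dimension at most $j$, their intersection with a ball of radius $b$ can be covered by $C(b/a)^j$ balls of radius $a\leq b$, with $C$ uniform \cite{YC}. The third fact is the existence of Lipschitz stratifications.

\begin{thm}[from \cite{Mostowski,Par88,Par94,HY}]\label{ThmStrat}
Consider a globally subanalytic family of compact sets $Z\subset\R^{d+1}$ of dimension $d$. There exist a constant $C$ and globally subanalytic families of closed sets $\emptyset=Z^{-1}\subset Z^0\subset\dots\subset Z^d=Z$ such that, for each member of the family:
\begin{itemize}
\item Each $Z^j\setminus Z^{j-1}$ is empty or a $C^1$ submanifold of dimension $j$. A vector field tangent to these manifolds is called stratified.
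\item Let $W$ be closed, with $Z^{j-1}\subset W\subset Z^j$. Any stratified field on $W$ whose norm and Lipschitz constant are at most $a$ extends to a stratified field on $Z$ with Lipschitz constant at most $Ca$.
\end{itemize}
\end{thm}

Lipschitz stratifications were introduced by Mostowski, and Parusi\'nski constructed them for subanalytic sets. They are defined by inequalities between tangent projections. These imply the extension property above (see \cite{Mostowski,Par88}), with a constant that depends only on the dimension and on the constants in the inequalities. Halupczok and Yin \cite{HY} proved that the inequalities can be obtained uniformly in a family.

\begin{prop}\label{PropSym}
Let $U$ be the sum of an element of $\cU$ and of a real constant. There are closed sets $S_1\subset\dots\subset S_d\subset S_{d+1}=\T^d$ with the following properties.
\begin{enumerate}
\item For $a\leq b$, the intersection of $S_k$ with a ball of radius $b$ is covered by $C(b/a)^{k-1}$ balls of radius $a$.
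\item Let $k\leq d$, $x_0\notin S_k$ and $\delta=\min(1,\dist(x_0,S_k))$. There are orthonormal coordinates centred at $x_0$ and vector fields $v_1,\dots,v_k$ on $B(x_0,c\delta)$ such that the first $k$ components of $v_i$ are those of the $i$-th basis vector, and
\[|v_i|\leq2,\qquad\Lip(v_i)\leq\frac C\delta,\qquad|v_i\cdot\n U|\leq\frac C\delta\,|U| .\]
\end{enumerate}
\end{prop}
\begin{proof}
Let $u$ be a positive multiple of $U$ with $|\n u|\leq1$. Write $\hat x=(x,u(x))$ and $Q=[-1,2]^d$, and set
\[Z=\{\hat x,\ x\in Q\}\cup\left(Q\times\{0\}\right).\]
These sets belong to one globally subanalytic family, to which we apply Theorem \ref{ThmStrat}. For $k\leq d$, let $S_k$ be the image of $Z^{k-1}$ under the projection onto $\T^d$. The first property is the covering bound recalled above.

Let $\xi$ be a continuous stratified field on $Z$. The points outside $Z^{d-1}$ are dense in each of the two hypersurfaces that form $Z$, and at such points $\xi$ is tangent to that hypersurface. By continuity $\xi$ is tangent to both hypersurfaces, everywhere above the interior of $Q$. Thus $\xi(\hat x)=(\tilde v(x),\tilde v(x)\cdot\n u(x))$ for some field $\tilde v$, while the last component of $\xi(x,0)$ vanishes. Comparing the two, $|\tilde v\cdot\n u|\leq\Lip(\xi)|u|$, that is,
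\begin{equation}\label{EqTangent}
|\tilde v\cdot\n U|\leq\Lip(\xi)\,|U| .
\end{equation}

Now take $x_0\in[0,1]^d$ as in the statement, so that $\dist(\hat x_0,Z^{k-1})\geq\delta$. Fix a small constant $\eta$. Let $j\geq k$ be the smallest index with $\dist(\hat x_0,Z^j)\leq\eta^{j-k+1}\delta$, which exists because $\hat x_0\in Z^d$. With $\delta'=\eta^{j-k}\delta$, there is then $z\in Z^j$ such that $|z-\hat x_0|\leq\eta\delta'$ and $\dist(z,Z^{j-1})\geq\delta'/2$.

Choose $k$ orthonormal vectors tangent to $Z^j$ at $z$. Extend each of them by $0$ on $Z^{j-1}$, and then to $Z$ by Theorem \ref{ThmStrat}. This gives stratified fields $\xi_1,\dots,\xi_k$ with $\Lip(\xi_i)\leq C/\delta'$. Their values at $\hat x_0$ are within $C\eta$ of an orthonormal family. Since $|\n u|\leq1$, the associated fields $\tilde v_i$ satisfy $|\sum a_i\tilde v_i(x_0)|\geq|a|/2$ for all $a\in\R^k$, provided $\eta$ is small.

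Choose coordinates whose first $k$ axes span the $\tilde v_i(x_0)$. On $B(x_0,c\delta)$, the $k\times k$ matrix formed by the first $k$ components of the $\tilde v_i$ has an inverse that is bounded and $C/\delta$-Lipschitz. We define the $v_i$ as the linear combinations of the $\tilde v_i$ given by this inverse. At $x_0$ they are the basis vectors, so $|v_i|\leq2$ if $c$ is small. The last bound follows from \eqref{EqTangent}.
\end{proof}

\section{The capacity estimate}\label{SecCap}

\subsection{Setting}

Let $f_0$ be a function as in Theorem \ref{ThmCap}. We may assume $\widetilde\cE(f_0)>0$. We add a constant to $U$ so that
\[m:=e^{-U(x)}dx=\mu/\widetilde\cE(f_0).\]
In this section, expectations and the quantities $D_f$ refer to the process started from the finite measure $m\otimes dy$. By Lemma \ref{LemIncr},
\begin{equation}\label{EqStart}
D_{f_0}(t)\leq Ct\quad\text{for }t\leq1,\qquad\|\n f_0\|_m^2\leq r_*,
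\end{equation}
and we have to prove that $m(f_0=1)\lesssim1+1/h$.

Let $\sigma$ be the largest power of $2$ below $c_0/K$, and set
\[\Lambda=3d\ln(1/\sigma),\qquad\kappa=c_1/\Lambda .\]
Here $c_1$, and then $c_0$, are small enough constants. In particular $U$ is $1/\sigma$-Lipschitz, $r_*\leq1/\sigma$, $\sigma\leq\kappa$, and $\Lambda$ is as large as we wish, while $\Lambda+1/\kappa\lesssim1$. Only the window $\{|U|\leq2\Lambda\}$ will matter, so we introduce
\[V=\max\left(-2\Lambda,\min(U,2\Lambda)\right),\qquad w=e^{-V(x)}dx .\]
Note that $m\leq w$ on $\{U\geq-2\Lambda\}$, and that $w\leq m+e^{-2\Lambda}dx$.

For a bounded function $g$, let $O_ag(x)$ be its oscillation on the open ball $B(x,a)$, and
\[J(g)=\frac1\sigma\int(O_\sigma g)^2\,dw .\]
If $g$ is piecewise constant, this is a weighted area of its discontinuities, counted with the squares of the jumps. For a fixed $b$, $O_{b\sigma}g$ is bounded by a finite sum of translates of $O_\sigma g$ by vectors of size $O(\sigma)$. Hence
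\begin{equation}\label{EqOsc}
\int(O_{b\sigma}g)^2\,dw\leq C_b\,\sigma J(g).
\end{equation}

We first make $f_0$ smooth, and locally constant on the deep region $H=\{U<-\Lambda\}$.

\begin{lem}\label{LemPrep}
There is a smooth $f:\T^d\to[0,1]$, locally constant on $H$, such that
\begin{gather*}
D_f(t)\leq Ct\ \text{ for }\sigma\leq t\leq1,\qquad\|\n f\|_m^2+\|\n f\|_\infty\leq C/\sigma,\\
J(f)\leq C,\qquad m\left(f_0\in\{0,1\},\ f\neq f_0\right)\leq C .
\end{gather*}
\end{lem}
\begin{proof}
Let $f_1$ be the convolution of $f_0$ with a mollifier supported in $B(0,\sigma)$. Since $U$ varies by $O(1)$ at this scale, \eqref{EqStart} gives $\|f_1-f_0\|_m^2\leq C\sigma$, and
\[|\n f_1(x)|^2\leq C\sigma^{-d}\int_{B(x,\sigma)}|\n f_0|^2\leq C\sigma^{-d-1}e^{U(x)}.\]
The bounds on $D$, on the gradient and on $J$ follow for $f_1$; for $J$, use also $w\leq m+e^{-2\Lambda}dx$.

Two points in the same component of $H$ are linked by a chain of at most $\sigma^{-d}$ cubes of side $\sigma$ that meet $H$. So the oscillation of $f_1$ on that component is at most $C\sigma^{1-d}\sigma^{-(d+1)/2}e^{-\Lambda/2}=C\sigma^{1/2}$. As $H$ has a bounded number of components, some interval of length $c$ in $[1/4,3/4]$ does not meet $f_1(H)$. Take $f=\chi(f_1)$, where $\chi$ increases smoothly from $0$ to $1$ inside this interval and $\chi'\leq C$. If $f_0\in\{0,1\}$ and $f\neq f_0$, then $|f_1-f_0|\geq1/4$, which gives the last bound.
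\end{proof}

This function $f$ is fixed until the end of the section. A vector field $v$ on $\T^d$ is called \emph{$\ell$-admissible} if
\[|v|\leq1,\qquad\Lip(v)\leq1/\ell,\qquad|v\cdot\n U|\leq1/\ell\ \text{ on }\{|U|\leq2\Lambda\}.\]
For $|s|\leq\ell$, its flow $\Phi_s$ and the inverse flow are $3$-Lipschitz, and $|V\circ\Phi_s-V|\leq1$. Thus the image of $w$ under $\Phi_s$ is at most $Cw$. We measure the invariance of $f$ under these flows by the finite quantity
\[\cG=\sup\left\{\frac1\ell\,\|f\circ\Phi_s-f\|_w^2\ :\ \sigma\leq\ell\leq\kappa,\ \ v\ \ell\text{-admissible},\ \ |s|\leq\ell\right\}.\]
Theorem \ref{ThmCap} rests on two intermediate results.

\begin{prop}\label{PropStep}
For every $t\in[\sigma,\kappa]$ there is a Borel function $g:\T^d\to[0,1]$ which takes $\lesssim1$ values on each ball of radius $t$, coincides with $f$ on $\{U\leq-3\Lambda/2\}$, and satisfies
\[\frac1t\|f-g\|_w^2+J(g)\lesssim1+\cG .\]
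\end{prop}

\begin{prop}\label{PropMomentum}
$\cG\lesssim1$.
\end{prop}

\subsection{Proposition \ref{PropStep}}

Fix $t\in[\sigma,\kappa]$. With the sets of Proposition \ref{PropSym}, let
\[\rho_k(x)=\max\left(\sigma,\min\left(t,\kappa\dist(x,S_k)\right)\right),\qquad1\leq k\leq d+1 .\]
These functions are $\kappa$-Lipschitz, and $t\geq\rho_1\geq\dots\geq\rho_{d+1}=\sigma$. At the scale $\rho_k$, the potential is almost invariant in $k$ directions.

For each $k$, choose a maximal family of points $x_i$ such that the balls $B(x_i,\rho_k(x_i)/8)$ are disjoint. Let $\ell_i$ be the power of $2$ in $(\rho_k(x_i)/2,\rho_k(x_i)]$. We call the $B(x_i,\ell_i)$ the \emph{balls of level $k$}. Set $A=10d+4$. Since $\kappa$ is small, the balls of level $k$ cover $\T^d$, we have $\ell_i/2\leq\rho_k\leq4\ell_i$ on $B(x_i,2A\ell_i)$, and each of these enlarged balls meets at most $C$ others.

\begin{lem}\label{LemCount}
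Let $0\leq k\leq d$ and $\ell\in[\sigma,t]$, and let $B$ be a ball of radius $A\ell$ on which $\rho_{k+1}\leq4\ell$. The balls of level $k+1$ that meet $B$ have radii at most $8\ell$, and the number of those with radius $\ell'$ is $\lesssim(\ell/\ell')^k$.
\end{lem}
\begin{proof}
If such a ball has radius $\ell'$, then $\ell'/2\leq\rho_{k+1}\leq4\ell$ at a common point. The centres of the balls with radius $\ell'$ are $\ell'/4$-separated, so there are at most $C$ of them if $\ell'>t/2$. If $\ell'\leq t/2$, the centres are within distance $2\ell'/\kappa$ of $S_{k+1}$. By the first part of Proposition \ref{PropSym}, they lie in $C(1+\ell/\ell')^k$ balls of radius $3\ell'/\kappa$, each of which contains at most $C\kappa^{-d}$ of them.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropStep}]
We prove the following statement by downward induction on $k$.

\smallskip
$(\mathrm H_k)$ \emph{There is a Borel function $g:\T^d\to[0,1]$ which takes $\lesssim1$ values on each ball of level $k$, coincides with $f$ on $\{U\leq-\Lambda-C\}$, and satisfies}
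\[\int\frac{|f-g|^2}{\rho_k}\,dw+J(g)\lesssim1+\cG .\]
The proposition follows from $(\mathrm H_1)$, because $\rho_1\leq t$ and, by Lemma \ref{LemCount} with $k=0$, a ball of radius $t$ meets $\lesssim1$ balls of level $1$.

For $k=d+1$, cut $\T^d$ into cubes of side $\sigma$, and let $g$ be equal on each cube to the value of $f$ at its centre. Then $|f-g|$ and $O_\sigma g$ are bounded by $O_{C\sigma}f$, and we conclude with \eqref{EqOsc} and Lemma \ref{LemPrep}.

Now let $1\leq k\leq d$, and let $g$ be given by $(\mathrm H_{k+1})$. In each ball of level $k$ we freeze $g$ along $k$ directions, and then we glue the results.

\medskip
\emph{The flows.} Fix a ball $B(x_i,\ell)$ of level $k$. There are orthonormal coordinates centred at $x_i$ and fields $v_1,\dots,v_k$ on $B(x_i,2A\ell)$, normalized as in Proposition \ref{PropSym}, such that $|v_j|\leq2$, $\Lip(v_j)\leq1/\ell$, and $|v_j\cdot\n U|\leq1/\ell$ on $\{|U|\leq2\Lambda\}$. Indeed, if $\rho_k(x_i)=\sigma$ we take constant fields. Otherwise $\ell\leq\kappa\min(1,\dist(x_i,S_k))$, and Proposition \ref{PropSym} applies since $c_1$ is small.

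Multiply these fields by a cut-off equal to $1$ on $B(x_i,A\ell)$ and supported in $B(x_i,2A\ell)$, in such a way that each $v_j/2$ is $\ell$-admissible. Let $\Phi^j$ be the flow of $v_j$, and
\[\cG_i=\frac1\ell\sum_{j=1}^k\frac1{10\ell}\int_{-5\ell}^{5\ell}\|f\circ\Phi^j_s-f\|_w^2\,ds .\]
We claim that
\begin{equation}\label{EqSumG}
\sum_i\cG_i\lesssim\cG .
\end{equation}
The balls of level $k$ can be split into $C\Lambda$ classes, in each of which the radii are equal and the enlarged balls are disjoint. In a given class and for a given $j$, the sum of the fields $v_j/2$ is $\ell$-admissible. Its flow at a time at most $10\ell$ is the composition of ten flows that appear in the definition of $\cG$. So each class contributes at most $C\cG$, which proves \eqref{EqSumG}.

\medskip
\emph{Retraction onto a slice.} Let $x'\in\R^k$ denote the first $k$ coordinates of $x$. For $\tau\in[-5\ell,5\ell]^k$, set $F_\tau=\Phi^k_{\tau_k}\circ\dots\circ\Phi^1_{\tau_1}$. For $x\in B(x_i,4\ell)$ the trajectories involved stay in $B(x_i,A\ell)$, so that $(F_\tau x)'=x'+\tau$. For $z\in[-\ell,\ell]^k$, define on $B(x_i,4\ell)$
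\[\Gamma_z(x)=F_{z-x'}(x),\qquad g_i=g\circ\Gamma_z .\]
The map $\Gamma_z$ is $C$-Lipschitz, and takes its values in the slice $\{x'=z\}\cap B(x_i,A\ell)$. Along the trajectories $V$ changes by at most $5d$. Since $f$ is locally constant on $H$, we still have $g_i=f$ on $\{U\leq-\Lambda-C\}$, with a larger $C$.

Take $z$ uniformly distributed in $[-\ell,\ell]^k$. For fixed $x$, the law of $\tau=z-x'$ is at most $5^k$ times the uniform law on $[-5\ell,5\ell]^k$. For fixed $\tau$, the image of $w$ under $F_\tau$ is at most $Cw$. Therefore, for any $\psi\geq0$,
\[\E_z\int_{B(x_i,4\ell)}\psi\circ\Gamma_z\,dw\leq C\int_{B(x_i,A\ell)}\psi\,dw .\]
In the same way, writing $f\circ F_\tau-f$ as a telescopic sum,
\[\E_z\int_{B(x_i,4\ell)}|f\circ\Gamma_z-f|^2dw\leq C\ell\,\cG_i .\]
Next, a ball of radius $\ell'$ meets the slice with probability at most $(\ell'/\ell)^k$. By Lemma \ref{LemCount}, summed over the $\lesssim1$ possible radii, the expected number of balls of level $k+1$ that meet the slice is $\lesssim1$.

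Finally, $O_\sigma g_i\leq(O_{C\sigma}g)\circ\Gamma_z$ on $B(x_i,3\ell)$. By Markov's inequality we can thus fix $z$ such that $g_i$ takes $\lesssim1$ values, and
\begin{align}
\frac1\ell\int_{B(x_i,3\ell)}|g_i-f|^2dw&\leq C\int_{B(x_i,A\ell)}\frac{|g-f|^2}{\rho_{k+1}}\,dw+C\cG_i,\label{EqLoc1}\\
\int_{B(x_i,3\ell)}(O_\sigma g_i)^2dw&\leq C\int_{B(x_i,A\ell)}(O_{C\sigma}g)^2dw.\label{EqLoc2}
\end{align}

\medskip
\emph{Gluing.} We use random radii, as is usual for partitions of metric spaces \cite{Bartal}. Let the $R_i$ be independent and uniform in $[\ell_i,2\ell_i]$. Set $\tilde g(x)=g_i(x)$, where $i$ is the smallest index with $x\in B(x_i,R_i)$. This function takes $\lesssim1$ values on each ball of level $k$, and coincides with $f$ on $\{U\leq-\Lambda-C\}$. By \eqref{EqLoc1} and \eqref{EqSumG}, $\int|\tilde g-f|^2\rho_k^{-1}dw\lesssim1+\cG$.

On $B(x,\sigma)$, only the indices in $I(x)=\{i:x\in B(x_i,3\ell_i)\}$ are used. There are at most $C$ of them, and the corresponding $\ell_i$ are comparable. If none of the spheres $\partial B(x_i,R_i)$ meets $B(x,\sigma)$, then $\tilde g$ coincides with a single $g_i$ on that ball. The opposite event has probability at most $C\sigma/\rho_k(x)$, and in any case
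\[O_\sigma\tilde g(x)\leq2\max_{i\in I(x)}\left(O_\sigma g_i(x)+|g_i(x)-f(x)|\right).\]
Averaging over the radii, we obtain
\[\E\left[(O_\sigma\tilde g(x))^2\right]\leq C\sum_{i\in I(x)}\left((O_\sigma g_i(x))^2+\frac\sigma{\ell_i}|g_i(x)-f(x)|^2\right).\]
By \eqref{EqLoc1}, \eqref{EqLoc2}, \eqref{EqOsc} and \eqref{EqSumG}, the mean of $J(\tilde g)$ is $\lesssim1+\cG$. Some choice of the radii therefore gives $(\mathrm H_k)$.
\end{proof}

\subsection{Proposition \ref{PropMomentum}}

Fix $\ell\in[\sigma,\kappa]$, an $\ell$-admissible field $v$ with flow $\Phi$, and $|s|\leq\ell$. Let $\phi=\phi_s=f\circ\Phi_s-f$. This function vanishes on $\{U<-\Lambda-1\}$, and $\|\phi\|_m^2\leq\|\phi\|_w^2\leq\ell\cG$. Consider the stationary processes
\[p_u=Y_u\cdot v(X_u),\qquad a_u=\phi(X_u)\,p_u,\qquad b_u=f(X_u).\]
Here $p_u$ is the momentum along $v$, which is almost conserved over times shorter than $\ell$.

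\begin{lem}\label{LemA}
For $\sigma\leq t\leq\ell$ and $0\leq u\leq t$, $\E|a_u-a_0|^2\lesssim t(1+\cG)$.
\end{lem}
\begin{proof}
Let $g$ be given by Proposition \ref{PropStep} at scale $t$, and $\gamma=g\circ\Phi_s-g$. Then $\gamma$ takes at most $N\lesssim1$ values on each ball of radius $2t$. By \eqref{EqOsc} and the properties of $\Phi_s$,
\[\frac1t\|\phi-\gamma\|_w^2+J(\gamma)\lesssim1+\cG .\]
Moreover $\phi$, $\gamma$ and $O_\sigma\gamma$ vanish on $\{U\leq-2\Lambda\}$, so these bounds hold with $m$ in place of $w$. It is thus enough to bound $\E|\gamma(X_u)p_u-\gamma(X_0)p_0|^2$. Note that
\[|\gamma(X_u)p_u-\gamma(X_0)p_0|\leq M+|\gamma(X_0)|\,|p_u-p_0|,\qquad M=\sup_{u'\leq t}|\gamma(X_{u'})-\gamma(X_0)| .\]

Up to time $t$, $\gamma(X_{u'})$ takes at most $N$ values. Between the smallest and the largest of them there is an open interval of length at least $M/N$ that contains none. The process has to jump over this interval, so $M\leq N\max_jO_\sigma\gamma(X_{u_j})$, where the $u_j$ are the multiples of $\sigma/2$ in $[0,t]$. By stationarity,
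\[\E M^2\leq N^2\,\frac{3t}\sigma\int(O_\sigma\gamma)^2dm\lesssim t(1+\cG).\]

For the other term, let $\tau$ be the first time at which $|U(X)|\geq2\Lambda$. There are three cases.
\begin{itemize}
\item If $\tau\leq u$ and $U(X_\tau)\leq-2\Lambda$, then $\gamma(X_\tau)=0$, so $|\gamma(X_0)|\leq M$.
\item If $\tau\leq u$ and $U(X_\tau)\geq2\Lambda$, then $U(X_{u_j})\geq2\Lambda-1$ for some $j$. This event has measure at most $3t\sigma^{-1}e^{1-2\Lambda}\leq t$.
\item Before $\tau$, the derivative of $p$ between bounces is at most $1/\ell$ in absolute value. Bounces occur at rate at most $|\n U|$, and change $p$ by at most $2|v\cdot\n U|/|\n U|$. So, whatever the starting point, the expected total variation of $p$ on $[0,u\wedge\tau]$ is at most $3t/\ell$. As $|p|\leq1$,
\[\E\left[\gamma(X_0)^2|p_u-p_0|^2\one_{\tau>u}\right]\leq\frac{6t}\ell\,\|\gamma\|_m^2\lesssim\frac t\ell\left(\ell\cG+t(1+\cG)\right).\]
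\end{itemize}
Each case contributes $\lesssim t(1+\cG)$, which concludes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropMomentum}]
We estimate
\[I_0=\E\big[a_0\dot b_0\big]=\frac1d\int\phi\;v\cdot\n f\,dm\]
by the dyadic argument used for Young's integral \cite{Young}. Let $I(t)=\frac1t\E[a_0(b_t-b_0)]$. By stationarity,
\[I(\sigma)-I_0=\frac1\sigma\int_0^\sigma\E\big[(a_0-a_u)\dot b_u\big]du,\qquad I(2t)-I(t)=\frac1{2t}\E\left[(a_0-a_t)(b_{2t}-b_t)\right].\]
Lemma \ref{LemPrep} gives $\E|\dot b_u|^2\leq C/\sigma$ and $\E|b_{2t}-b_t|^2\leq Ct$. By Lemma \ref{LemA} and the Cauchy--Schwarz inequality, both differences are $\lesssim\sqrt{1+\cG}$ for $\sigma\leq t\leq\ell$. Let $t_*$ be the power of $2$ in $(\ell/2,\ell]$. Then $|I(t_*)|\leq t_*^{-1}\sqrt{\ell\cG}\sqrt{Ct_*}\leq C\sqrt\cG$. Summing over the $\lesssim1$ dyadic times between $\sigma$ and $t_*$, we get $|I_0|\lesssim\sqrt{1+\cG}$.

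Replacing $m$ by $w$ in $I_0$ costs at most $e^{-2\Lambda}\|\n f\|_\infty\leq C$, because $\phi$ vanishes where $U<-2\Lambda$. Hence, uniformly in $|s|\leq\ell$,
\[\left|\int\phi_s\;v\cdot\n f\,dw\right|\lesssim\sqrt{1+\cG}.\]
The function $\phi_s(x)$ is Lipschitz in $(s,x)$, and $\partial_s\phi_s=v\cdot\n\phi_s+v\cdot\n f$ almost everywhere. An integration by parts gives
\[\frac d{ds}\|\phi_s\|_w^2=\int\phi_s^2\left(v\cdot\n V-\mathrm{div}\,v\right)dw+2\int\phi_s\;v\cdot\n f\,dw .\]
The first term is at most $(d+1)\|\phi_s\|_w^2/\ell$ in absolute value. Since $\phi_0=0$, Gronwall's lemma yields $\|\phi_s\|_w^2\lesssim\ell\sqrt{1+\cG}$. Taking the supremum, $\cG\lesssim\sqrt{1+\cG}$. As $\cG$ is finite, $\cG\lesssim1$.
\end{proof}

\subsection{Proof of the capacity estimate}

\begin{proof}[Proof of Theorem \ref{ThmCap}]
Let $g$ be given by Proposition \ref{PropStep} with $t=\kappa$. It takes $N\lesssim1$ values on the whole torus. Since $f-g$ and $O_\sigma g$ vanish on $\{U\leq-2\Lambda\}$, Proposition \ref{PropMomentum} gives
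\[\|f-g\|_m^2+\frac1\sigma\int(O_\sigma g)^2dm\lesssim1 .\]
Some open interval of length $1/(2N+2)$ in $[1/4,3/4]$ contains no value of $g$. Let $\theta$ be its centre, and $B=\{g>\theta\}$. On the set $B'=\{O_\sigma\one_B=1\}$ we have $O_\sigma g\geq1/(2N+2)$, so that $m(B')\lesssim\sigma$.

Let $u$ be the convolution of $\one_B$ with a mollifier supported in $B(0,\sigma)$. Then $|\n u|\leq C/\sigma$, and outside $B'$ we have $u=\one_B$ and $\n u=0$. So $\int|\n u|\,dm\lesssim1$, and by \eqref{EqCheeger}
\[\min\left(m(u=0),m(u=1)\right)\leq\inf_a\int|u-a|\,dm\lesssim\frac1h .\]
At a point where $f_0\in\{0,1\}$ we have $u=f_0$, unless this point is in $B'$, or $f\neq f_0$, or $|f-g|\geq1/4$. These exceptions have measure $\lesssim1$. Since $m(f_0=1)\leq m(f_0=0)$, we conclude that $m(f_0=1)\lesssim1+1/h$.
\end{proof}

\section{Constant refreshment rate}\label{SecConstant}

The potential of Theorem \ref{ThmConstant} describes a small round room that opens onto a long thin corridor of the same volume. The corridor calls for a lot of inertia. In the room, on the contrary, bounces preserve an angular momentum that keeps the particle away from the door, and only refreshments can change it.

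Identify $\T^3$ with $[-\frac12,\frac12]^3$ and write $x=(\xi,z)$, with $\xi\in\R^2$. Fix a non-decreasing, piecewise polynomial $C^2$ function $\psi$ such that $\psi(s)=s$ for $s\leq1/16$ and $\psi$ is constant for $s\geq1/8$. Set
\[R(z)^2=\beta^6+\beta^4\left(1-z^2/\beta^4\right)_+^4,\qquad U_\beta(\xi,z)=\frac{\psi(|\xi|^2)}{R(z)^2}.\]
This family is semi-algebraic, $\|\n^2U_\beta\|_\infty\leq C\beta^{-12}$, and $|R'|\leq C$. Since $\int e^{-U_\beta}d\xi\asymp R(z)^2$, the normalizing constant of $\mu$ is of order $\beta^6$. Both the room $\{|z|\leq\beta^2\}$ and the corridor $\{|z|>\beta^2\}$ have mass at least $c$.

\begin{lem}\label{LemCheegerEx}
For $\beta$ small enough, $h\geq c$.
\end{lem}
\begin{proof}
Let $u$ be smooth, and let $\bar u(z)$ be the mean of $u(\cdot,z)$ on the disc $\{|\xi|\leq R(z)\}$, where $U_\beta\leq1$. Since $|R'|\leq C$ and $R^2\geq\beta^6$,
\[\int|\bar u'(z)|\,dz\leq C\int\frac1{R(z)^2}\int_{|\xi|\leq R(z)}|\n u|\,d\xi\,dz\leq C\int|\n u|\,d\mu .\]
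It remains to show that, for each $z$,
\[\int|u-\bar u(z)|\,e^{-U_\beta}d\xi\leq C\int|\n_\xi u|\,e^{-U_\beta}d\xi .\]
On the disc, this is the $L^1$ Poincar\'e inequality. Outside, compare $u(\xi,z)$ with the values of $u$ on the same ray at radii in $[R/2,R]$, and integrate the gradient along the ray. By Fubini's theorem it suffices to know that, along each ray of the square,
\[\int_{\rho\geq s}e^{-U_\beta}\rho\,d\rho\leq Cs\,e^{-\psi(s^2)/R^2}\qquad\text{for }s\geq R/2 .\]
This follows from the Gaussian decay when $s\leq1/8$, and from the monotonicity of $\psi$ when $s\geq1/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmConstant}]
Let $(P_t)$ be the semi-group with constant rate $r$, let $\Pi$ now denote the average over $y$, and take $t>\trel$. We apply \eqref{EqTrel} to two functions.

First, $f=\sin(2\pi z)$ has variance at least $c$. The refreshments dissipate the $L^2$ norm, so that $2r\int_0^t\|(1-\Pi)P_sf\|^2ds\leq\|f\|^2\leq1$. Hence
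\begin{equation}\label{EqDiffusive}
c\leq\langle f,f-P_tf\rangle=\int_0^t\langle y\cdot\n f,(1-\Pi)P_sf\rangle\,ds\leq2\pi\sqrt{\frac t{2r}},
\end{equation}
that is, $t\geq cr$.

Second, let $F$ be the indicator of $\{|\xi_1y_2-\xi_2y_1|>\beta^{5/2}\}$. Given $x$, the angular momentum $\xi_1y_2-\xi_2y_1$ is uniform on $[-|\xi|,|\xi|]$, so $\Pi F=(1-\beta^{5/2}/|\xi|)_+$. Typically $|\xi|$ is of order $\beta^2$ in the room and of order $\beta^3$ in the corridor. Thus $\Var(F)\geq c$, and
\[\int\Pi F\,(1-\Pi F)\,d\mu\leq\beta^{5/2}\int_{|z|\leq\beta^2}\frac{d\mu}{|\xi|}+\mu\left(|z|>\beta^2,\ |\xi|>\beta^{5/2}\right)\leq C\beta^{1/2}.\]
The angular momentum is preserved by the free motion and by the bounces, as long as $\xi$ does not cross the boundary of the square. At equilibrium such crossings occur at rate at most $e^{-1/\beta}$. So the expected number of changes of $F$ before time $t$ is at most $t(Cr\beta^{1/2}+e^{-1/\beta})$. By \eqref{EqTrel}, this number is at least $c$.

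The first bound gives $t\geq c\beta^{-1/4}$ if $r\geq\beta^{-1/4}$, and the second gives the same if $r\leq\beta^{-1/4}$. Together with Lemma \ref{LemCheegerEx}, this concludes the proof.
\end{proof}

\textbf{Remark:} Assumption \ref{HypTame} cannot be dropped from Theorem \ref{ThmMain}. For $d=1$ and $U(x)=\sin(2\pi jx)$, the constant $h$ is of order $1$ and one can take $K=(2\pi j)^2$. Whatever the refreshment, $-\langle F,LF\rangle\geq\int|U'|F_{\rm odd}^2\,d\nu$, where $F_{\rm odd}$ is the part of $F$ that is odd in $y$. Repeating \eqref{EqDiffusive} with this weight, for $f(x)=\frac1j\int_0^{|x|}|U'|$ on $[-\frac12,\frac12]$, gives $\trel\geq cj$. On a rough landscape the bounces themselves make the motion diffusive. How the constant in Theorem \ref{ThmMain} depends on the complexity of $U$ and on the dimension is left open.

\end{document}
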